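\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Out}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Ent}{\mathbf{H}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On testing hereditary hypergraph properties by a change of measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Austin and Tao \cite{AT} proved that every hereditary property of directed, coloured, non-uniform hypergraphs is testable with one-sided error. We give a short proof which needs no regularity lemma, no counting lemma and no representation theorem for limit objects. The repaired hypergraph is sampled from an exchangeable limit after a change of measure with an explicit density. Absolute continuity ensures that it has the property, and one application of Jensen's inequality bounds the number of edits.

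As a supplement, we use the same method to reprove the three local repair theorems of \cite{AT}, and we give shorter counterexamples for the negative results of that paper.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the theorem of Austin and Tao \cite{AT} that hereditary hypergraph properties are testable (Theorem \ref{main} below), in its full generality. The whole proof is in Section \ref{test-sec}, which can be read directly after Definition \ref{test-def}. Sections \ref{neg-sec} and \ref{repair-sec} treat the companion results of \cite{AT} on local repair, and are not needed for the main theorem.

\subsection{Previous results}

Alon and Shapira \cite{AS} proved that hereditary graph properties are testable, using the strong regularity lemma of \cite{AFKS}. Lov\'asz and Szegedy \cite{LS} gave a proof through graph limits. R\"odl and Schacht \cite{RS} extended the result to undirected uniform hypergraphs by the hypergraph regularity method. Their theorem contains the hypergraph removal lemma, and therefore implies Szemer\'edi's theorem.

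Elek and Szegedy \cite{ES} reproved the uniform case by forming an ultraproduct and transferring it to a Euclidean cube. Aroskar and Cummings \cite{AC} carried that method over to relational structures. Towsner \cite{Tow} proved an induced removal lemma for ordered coloured hypergraphs by developing density points in the ultraproduct itself. Recently Carenini, Seth and Yoshida \cite{CSY} showed, without regularity, that one-sided testability is equivalent to the existence of suitable containers. That equivalence does not by itself establish either condition for a general hereditary property.

The argument closest to ours is the original one in \cite{AT}. It passes to an exchangeable random hypergraph and factors it into equivariant probability kernels by a structure theorem from \cite{Aus}. It then discretises the kernels, and shows by an induction on the order that the discretisations converge to the identity.

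\subsection{General setup}

The definitions are those of \cite{AT}, in lighter notation.

\begin{definition}[Hypergraphs and properties]
A \emph{finite palette} of order $k\ge0$ is a tuple $K=(K_0,\dots,K_k)$ of finite non-empty sets. A \emph{hypergraph} on $V$ gives a colour in $K_j$ to each $j$-tuple of distinct elements of $V$, for each $0\le j\le k$. The set of these hypergraphs is $K^{(V)}$. An injection $f:W\to V$ pulls $G\in K^{(V)}$ back to $f^*G\in K^{(W)}$; for an inclusion we write $G|_W$.

A \emph{hereditary $K$-property} $\P$ consists of sets $\P^{(V)}\subset K^{(V)}$, for finite $V$, which are preserved by all such pullbacks. An infinite hypergraph obeys $\P$ if its finite restrictions do. The \emph{distance} between two hypergraphs $G,G'$ on a finite set is the proportion of $k$-sets $e$ with $G|_e\ne G'|_e$.
\end{definition}

\begin{definition}[Testability]\label{test-def}
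A finite hypergraph \emph{$(N,\delta)$-obeys} $\P$ if it has at least $N$ vertices and a proportion at least $1-\delta$ of its $N$-vertex restrictions obey $\P$. We call $\P$ \emph{testable with one-sided error} if for each $\eps>0$ there are $N\ge1$ and $\delta>0$ such that every hypergraph which $(N,\delta)$-obeys $\P$ is within distance $\eps$ of one which obeys $\P$.
\end{definition}

A \emph{continuous hypergraph} is a probability space $\Omega$ with measurable maps $G_j:\Omega^j\to K_j$. Its \emph{sample} on a set $W$ is formed by choosing independent points $x_w\in\Omega$ and giving $(w_1,\dots,w_j)$ the colour $G_j(x_{w_1},\dots,x_{w_j})$. We regard a finite hypergraph $G$ as a continuous one by using the uniform measure and colouring tuples with repeated entries arbitrarily. Then $f^*G$ is defined for non-injective $f$ as well.

\begin{definition}[Local rules]
A \emph{rule} $T$ with finite training set $S$ is a family of maps $K^{(V\uplus S)}\to K^{(V)}$, one for each finite $V$, commuting with pullback along injections $W\to V$ (extended by the identity on $S$). It \emph{entails} $\P$ if all its outputs obey $\P$. An \emph{ordered rule} is defined in the same way, with linearly ordered sets $V$ and increasing injections.
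\end{definition}

A rule, ordered or not, is determined by its action on sets of size at most $k$. Hence there are finitely many rules for each $S$, and each extends uniquely to countable $V$.

\begin{definition}[Local repairability]\label{rep-def}
Let $\P$ be a hereditary $K$-property.
\begin{itemize}
\item $\P$ is \emph{strongly locally repairable} if for each $\eps>0$ there are $S$, $N$ and $\delta>0$ as follows. Whenever the sample on $[N]$ of a continuous hypergraph obeys $\P$ with probability at least $1-\delta$, some rule $T$ with training set $S$ entails $\P$ and has error at most $\eps$. Here the \emph{error} is $\Prob(T(G)\ne G|_{[k]})$, where $G$ is the sample on $[k]\uplus S$.
\item $\P$ is \emph{weakly locally repairable} if for each $\eps>0$ there are $S$, $N\ge|S|+k$ and $\delta>0$ as follows. Whenever $G\in K^{(V)}$ $(N,\delta)$-obeys $\P$, one can identify $S$ with a subset of $V$ and find a rule $T$ such that $T(G)$ obeys $\P$ and is within distance $\eps$ of $G|_{V\setminus S}$.
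\end{itemize}
\end{definition}

The strong notion implies the weak one: enlarge $N$ until repeated sample points are negligible, and average over the position of $S$.

\subsection{Positive results}

Our main purpose is to prove the following.

\begin{theorem}[Testability, \cite{AT}]\label{main}
For every finite palette $K$, all hereditary $K$-properties are testable with one-sided error.
\end{theorem}

In outline, a sequence of counterexamples has an exchangeable limit $X$ which almost surely obeys $\P$. Each set $A$ of at most $k$ vertices has a type $\tau_A$ in $X$, recording its colours together with some training vertices. It has a corresponding type $t_A$ in the hypergraph to be repaired. We multiply the law of $X$ by
\[
\prod_A\frac{\I(\tau_A=t_A)}{\Prob(\tau_A=t_A\mid\text{all data on proper subsets of }A)},
\]
omitting any factor whose denominator vanishes. The result is a probability measure under which $X$ still obeys $\P$. The probability that a given $k$-set receives the desired colours has a closed form. By Jensen's inequality its average is at least $\exp(-\Delta)$, where $\Delta$ is a difference of entropies which martingale convergence makes small.

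\begin{remark}[Origin of the ideas]
The exchangeable limit with reserved vertices comes from \cite{Tao2,Aus,AT}, and types over random vertices appear in \cite{Ish,Tao2}. Lemma \ref{indep} is a standard step in exchangeability theory \cite{Ald,Kal2}; we include its proof. Sampling from the limit so as to imitate a given hypergraph is the strategy of \cite{LS,RS,AT,ES}. Indeed, our measure describes the same level-by-level conditioning as the ``first discretisation of the identity'' in \cite{AT}. Inverse probability weights are classical in statistics \cite{HT}, and entropy is used to measure regularity in \cite{Tao1}.

What we add is to define the repair by its density, and to estimate it by the computation \eqref{jensen}. The first step removes the structure theorem and the kernels. The second removes the inductive convergence argument. As in \cite{AT}, no bounds on $N$ and $\delta$ are obtained.
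\end{remark}

The method also gives the following.

\begin{theorem}[Repair with the help of an order]\label{ordered}
Every hereditary $K$-property satisfies the definition of strong local repairability if ordered rules are allowed, with $[k]$ in its usual order.
\end{theorem}

This is not stated in \cite{AT}, although it follows from the non-exchangeable repair proposition there and Ramsey's theorem. The three local repair theorems of that paper are cases in which the order can be eliminated.

\begin{theorem}[Local repair, \cite{AT}]\label{local}
A hereditary $K$-property $\P$ is strongly locally repairable in each of these cases.
\begin{itemize}
\item[(a)] (Undirected graphs) $k\le2$, and $\P$ is undirected: in its members, the colour of a tuple does not depend on the order of the entries.
\item[(b)] (Weakly monotone properties) Each $K_j$ is a meet-semilattice, and each $\P^{(V)}$ is closed under pointwise meets.
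\item[(c)] (Partite properties) $k\ge1$, and $\P$ is preserved by any recolouring of the tuples which contain two vertices of the same colour.
\end{itemize}
\end{theorem}

\subsection{Negative results}

In general the order cannot be eliminated.

\begin{theorem}[Failure of local repair, \cite{AT}]\label{neg}
Weak local repairability fails for some hereditary property of each of the following: (a) directed graphs; (b) undirected hypergraphs with two colours on each of vertices, pairs and triples; (c) undirected $3$-uniform hypergraphs.
\end{theorem}

For (a) we use total orders, as in \cite{AT}. For (b) and (c) we replace the encodings of \cite{AT} by the cyclic triangles of a tournament, a hypergraph which goes back to Erd\H{o}s and Hajnal \cite{EH}.

\subsection{Summary of notation}

We write $[n]=\{1,\dots,n\}$ and $\N=\{1,2,\dots\}$. Training vertices are negative integers: $S_m=\{-1,\dots,-m\}$ and $S_\infty=\bigcup_mS_m$. A $j$-set $A\subset\N$ is identified with $[j]$ by the increasing bijection whenever objects on different sets are compared. We use $\I$ for indicators and $\Ent$ for entropy. The textbook facts that we use are listed in Appendix \ref{app}.

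\section{Proofs of the negative results}\label{neg-sec}

Put $\eps=2^{-30}$, and suppose that $S,N,\delta$ are as in the definition of weak local repairability. Fix an integer $L\ge\max(N^2/\delta,2^{32})$. Let $n$ be a large multiple of $L$, and cut $[n]$ into $L$ equal intervals, called \emph{blocks}. For a tournament $D$ on $[n]$, let $D^\circ$ be the result of deleting all arcs inside blocks. Then $D$ and $D^\circ$ agree on a proportion at least $1-\delta$ of the $N$-sets.

\subsection{Directed graphs}

Let $\P$ be the property of being a total order, and let $D$ be the usual order on $[n]$. Then $D^\circ$ $(N,\delta)$-obeys $\P$. Wherever $S$ is placed, some block has two vertices outside $S$. Exchanging them is an automorphism of $D^\circ$ fixing $S$, and hence an automorphism of $T(D^\circ)$ for every rule $T$. So $T(D^\circ)$ is not a total order. This proves Theorem \ref{neg}(a).

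\subsection{Undirected hypergraphs}

Let $\P$ be the hereditary property of being the set of cyclic triangles of some tournament. Consider ten distinct vertices $x,y,v_i,z_i$, with $i$ taken modulo $4$, and the twelve triples
\begin{equation}\label{triples}
\{z_i,x,y\},\qquad\{v_{i+1},z_i,x\},\qquad\{v_i,v_{i+1},z_i\}.
\end{equation}
Reading from left to right, we see that these are all cyclic exactly when, up to a global reversal, the tournament contains the $25$ arcs
\begin{equation}\label{arcs}
x\to y,\qquad y\to z_i\to x,\qquad x\to v_{i+1}\to z_i,\qquad z_i\to v_i\to v_{i+1}.
\end{equation}
In that case $v_1v_2v_3v_4$ is a directed cycle. Considering the arc between $v_1$ and $v_3$, we conclude that \emph{a member of $\P$ containing \eqref{triples} contains exactly one of $\{v_1,v_2,v_3\}$ and $\{v_3,v_4,v_1\}$.}

Choose $D$ so that for all $Y,Y'\subset[n]$ there are $|Y||Y'|/2+O(n^{3/2})$ arcs from $Y$ to $Y'$. A random tournament will do, by Hoeffding's inequality and a union bound over the $4^n$ pairs. Let $G$ consist of the cyclic triangles of $D^\circ$, so that $G$ $(N,\delta)$-obeys $\P$. Suppose that $S\subset[n]$, and that $G'=T(G)$ obeys $\P$ and is within distance $\eps$ of $G|_{[n]\setminus S}$.

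Divide $[n]\setminus S$ into at most $L2^{|S|}$ \emph{cells}, according to the block of a vertex and its arcs to and from $S$ in $D^\circ$. Choose $x,y,z_1,\dots,z_4,v_1,v_2$ independently and uniformly outside $S$. Then choose $v_3$ uniformly in the cell of $v_1$, and $v_4$ uniformly in the cell of $v_2$.

Given their cells, the ten vertices are independent and uniform in those cells. With probability $1-o(1)$ all these cells have size at least $n^{0.9}$. Hence the vertices are distinct with probability $1-o(1)$, and $D$ contains \eqref{arcs} with probability $2^{-25}+o(1)$. To see the latter, replace the indicators of the arcs by $1/2$ one at a time. With the other eight vertices fixed, the remaining indicators confine the ends of the arc to a product set $Y\times Y'$, so each replacement costs $O(n^{1.5}/n^{1.8})$.

No pair in \eqref{arcs} or triple in \eqref{triples} contains both $v_i$ and $v_{i+2}$, so each is uniformly distributed. Thus the probability that one of the pairs lies in a block, or that $G$ and $G'$ differ on one of the triples, is at most $25/L+12\eps+o(1)$. Since $25/L+12\eps<2^{-25}$, there are ten distinct vertices for which $D^\circ$ contains \eqref{arcs} and $G'$ contains \eqref{triples}.

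Now $D^\circ$ has no arc between $v_1$ and $v_3$. So the map $(v_1,v_2,v_3)\mapsto(v_3,v_4,v_1)$, extended by the identity on $S$, is an isomorphism between restrictions of $D^\circ$, and hence of $G$. Therefore $G'$ contains both of these triples or neither, a contradiction. This proves (c). The same proof gives (b), if we also require all vertices and pairs to have colour $0$.

\section{Proof of the testability theorem}\label{test-sec}

\subsection{An infinitary reduction}

A random hypergraph $X$ on $\N\cup S_\infty$ is \emph{exchangeable} if $f^*X$ has the same law as $X$ for every injection $f$ of this set into itself. We write $\Prob$ for its law. Any sequence of continuous hypergraphs has a subsequence whose samples converge in law on every finite subset of $\N\cup S_\infty$, by a diagonal argument. By Kolmogorov's theorem the limiting laws come from one exchangeable $X$, which we call a \emph{limit} of the sequence.

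\begin{proposition}[Change of measure]\label{key}
Let $X$ be exchangeable and let $\eps>0$. There are an integer $m$ and a function $s:K^{([k]\cup S_m)}\to[0,1]$, with $\E\,s(X|_{[k]\cup S_m})>1-\eps$, such that the following holds. For every $n\ge k$ and $G\in K^{([n]\cup S_m)}$ there is a probability measure $\Q$, absolutely continuous with respect to $\Prob$, with
\[
\Q(X|_e=G|_e)\ge s(G|_{e\cup S_m})\qquad\text{for every $k$-set }e\subset[n].
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main} assuming Proposition \ref{key}]
Suppose the theorem fails for $\P$ and $\eps$. Then for each $i>k$ there is a hypergraph $G_i$, on $n_i\ge i$ vertices, which $(i,1/i)$-obeys $\P$ but is not within distance $\eps$ of any member of $\P$. Pass to a subsequence with a limit $X$. For $r\le i$, heredity shows that the sample of $G_i$ on $[r]$ violates $\P$ with probability at most $1/i+r^2/n_i$. So $X$ obeys $\P$ almost surely.

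Take $m$ and $s$ from the proposition. Let $g$ map $[n_i]$ onto the vertices of $G_i$ by a uniformly random bijection, and map $S_m$ to independent uniform vertices. Put $G=g^*G_i$. The law of $G|_{e\cup S_m}$ is the same for all $k$-sets $e\subset[n_i]$. It converges to the law of $X|_{[k]\cup S_m}$, because sampling $k$ vertices with and without replacement differ by $o(1)$ in total variation. So we can fix $i$ and $g$ for which the average of $s(G|_{e\cup S_m})$ over $e$ exceeds $1-\eps$.

Under the corresponding $\Q$, the hypergraph $X|_{[n_i]}$ obeys $\P$ almost surely. Its expected distance from $G|_{[n_i]}$ is less than $\eps$. Since $G|_{[n_i]}$ is isomorphic to $G_i$, this is a contradiction.
\end{proof}

\subsection{Conditional independence}

Fix an exchangeable $X$. For finite $A\subset\N$, define the $\sigma$-algebras
\[
\F_A=\sigma(X|_{A\cup S_\infty}),\qquad
\F_{<A}=\bigvee_{B\subsetneq A}\F_B,\qquad
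\Out_A=\bigvee_{B\not\supset A}\F_B,
\]
where $B$ runs over finite subsets of $\N$. Thus $\Out_A$ is generated by the colours of all tuples which miss some vertex of $A$, and $\F_{<A}$ by those among them which lie in $A\cup S_\infty$. Both are trivial when $A$ is empty.

\begin{lemma}[Conditional independence]\label{indep}
For every $E\in\F_A$ we have $\Prob(E\mid\Out_A)=\Prob(E\mid\F_{<A})$.
\end{lemma}

\begin{proof}
By approximation we may assume that $E$ is determined by $X|_{A\cup S_m}$ for some finite $m$. Choose a bijection $f:\N\cup S_\infty\to A\cup S_\infty$ fixing $A\cup S_m$ pointwise. Replacing $X$ by $f^*X$ preserves the law, leaves $E$ unchanged, and turns $\Out_A$ into $\F_{<A}$. So the two conditional probabilities have the same $L^2$ norm. The second is an orthogonal projection of the first, so they are equal.
\end{proof}

\subsection{Types and scales}

\begin{definition}[Types and patterns]
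Let $m_0\ge\dots\ge m_k\ge0$ be integers, called \emph{scales}. The \emph{type} of a set $A\subset\N$ of size $j\le k$ is
\[
\tau_A=X|_{A\cup S_{m_j}},
\]
viewed as an element of the finite set $C_j=K^{([j]\cup S_{m_j})}$. We put $\tau_{<A}=(\tau_B)_{B\subsetneq A}$.

A \emph{pattern} on $[n]$ is any family $t=(t_A)_{A\subset[n],\,|A|\le k}$ with $t_A\in C_{|A|}$; no consistency is required. Its restriction to the subsets of a $j$-set $A$ is a pattern $t|_A$ on $[j]$. The \emph{pattern of} $G\in K^{([n]\cup S_{m_0})}$ is given by $t_A=G|_{A\cup S_{m_{|A|}}}$. We write $\tau=(\tau_A)_{A\subset[k]}$ for the pattern of $X$ on $[k]$, and $\pi$ for its law. The \emph{defect} of the scales is
\[
\Delta=\sum_{A\subset[k]}\bigl(\Ent(\tau_A\mid\tau_{<A})-\Ent(\tau_A\mid\F_{<A})\bigr).
\]
\end{definition}

\begin{lemma}[Choice of scales]\label{scales}
Given $m_k$ and $\eta>0$, the other scales can be chosen so that $\Delta\le\eta$.
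\end{lemma}

\begin{proof}
Suppose that $m_j$ has been chosen, where $j\ge1$, and let $A\subset[k]$ have size $j$. As $m_{j-1}\to\infty$, the $\sigma$-algebras generated by the types of the $(j-1)$-subsets of $A$ increase to $\F_{<A}$. By martingale convergence we can therefore choose $m_{j-1}\ge m_j$ so that, for each such $A$, the entropy of $\tau_A$ given these types is at most $\Ent(\tau_A\mid\F_{<A})+2^{-k}\eta$. Conditioning on the rest of $\tau_{<A}$ can only lower it, whatever scales are chosen later. The term $A=\emptyset$ of $\Delta$ is zero.
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{key-sec}

Fix any scales, and let $p_A(c)=\Prob(\tau_A=c\mid\F_{<A})$. Note that $p_A(\tau_A)>0$ almost surely. For a pattern $t$ on $[n]$, where $n\ge k$, define
\[
w_A=\begin{cases}\I(\tau_A=t_A)/p_A(t_A)&\text{if }p_A(t_A)>0,\\ 1&\text{otherwise,}\end{cases}
\qquad\quad
d\Q_t=\Bigl(\prod_{A\subset[n],\,|A|\le k}w_A\Bigr)\,d\Prob.
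\]
Each $w_A$ is non-negative and $\F_A$-measurable, and Lemma \ref{indep} gives $\E(w_A\mid\Out_A)=1$.

We claim that for every $k$-set $e\subset[n]$ and every $E\in\F_e$,
\begin{equation}\label{marginal}
\Q_t(E)=\E\Bigl(\I(E)\prod_{A\subset e}w_A\Bigr).
\end{equation}
Indeed, remove the factors $w_A$ with $A\not\subset e$ from $\E(\I(E)\prod_Aw_A)$ one at a time, in order of decreasing $|A|$. When we reach $A$, neither $e$ nor any other remaining set contains $A$. So everything except $w_A$ is $\Out_A$-measurable, and removing $w_A$ does not change the expectation. When $E$ is the whole space we can go on to remove all the factors in this way. Hence $\Q_t$ is a probability measure.

For a pattern $u$ on $[k]$, put
\[
s(u)=\E\,\frac{\I(\tau=u)}{\prod_{A\subset[k]}p_A(\tau_A)}.
\]
By \eqref{marginal} and exchangeability,
\begin{equation}\label{success}
\Q_t(\tau_A=t_A\text{ for all }A\subset e)=s(t|_e).
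\end{equation}
In particular $0\le s\le1$. Finally, summing $\pi(u)s(u)$ over $u$ and applying Jensen's inequality, we get
\begin{equation}\label{jensen}
\E\,s(\tau)=\E\,\frac{\pi(\tau)}{\prod_{A\subset[k]}p_A(\tau_A)}
\ge\exp\Bigl(-\Ent(\tau)+\sum_{A\subset[k]}\Ent(\tau_A\mid\F_{<A})\Bigr)\ge\exp(-\Delta).
\end{equation}
The last step uses $\Ent(\tau)\le\sum_A\Ent(\tau_A\mid\tau_{<A})$, which follows from the chain rule on listing the sets $A$ by increasing size.

Now use Lemma \ref{scales} to choose scales with $\Delta<\eps$. Put $m=m_0$, and evaluate $s$ on a hypergraph through its pattern. Given $G$, let $t$ be its pattern and take $\Q=\Q_t$. Since $\tau_e=t_e$ implies $X|_e=G|_e$, the proposition follows from \eqref{success} and \eqref{jensen}. This completes the proof of Theorem \ref{main}. \qed

\section{Proofs of the local repair results}\label{repair-sec}

The plan of this section is taken from \cite{AT}, which in turn follows \cite{AFKS,AS}: choose fine representatives for coarse types, repair on a large finite set, and apply Ramsey's theorem. There are two savings. Working with ordered sets removes all questions of equivariance. The decoupling analysis of indistinguishable edges in \cite{AT} is replaced by the inequality \eqref{tied}.

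\subsection{Eliminating the order}

\begin{proof}[Proof of Theorem \ref{local} assuming Theorem \ref{ordered}]
Apply Theorem \ref{ordered} with $\eps/k!$, and write $T^<$ for the resulting rule used with the order $<$. Call $G\in K^{([k]\uplus S)}$ \emph{stable} if $T^<(G)=G|_{[k]}$ for all orders on $[k]$. By symmetry, the sample is stable with probability at least $1-\eps$. So it suffices to find a rule $T'$ which entails $\P$ and has $T'(G)=G|_{[k]}$ for stable $G$.

In case (b), let $T'(G)$ be the meet of $T^<(G)$ over all orders of $V$. This is a rule because every order on a subset extends to $V$, and it has both required properties.

For the other cases, call $G|_{\{v\}\uplus S}$ the \emph{profile} of $v\in V$. Fix an order on the possible profiles, and call an order on $V$ \emph{sorted} if the profiles are non-decreasing along it. Sorted orders restrict to sorted orders.

In case (c), let $T'(G)$ agree with $T^<(G)$, for a sorted order $<$, on the tuples whose vertices have distinct profiles. Let it agree with $G$ on all other tuples. The choice of sorted order is immaterial, so $T'$ is a rule, and it fixes stable inputs. Vertices with equal profiles have equal colours in $T^<(G)$, so $T'(G)$ obeys $\P$.

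In case (a) we may assume $k=2$, since otherwise the order plays no role. Fix an order on $K_2$. Form $G^\flat$ from $G$ by giving $(v,w)$ and $(w,v)$ the smaller of their two colours, for all distinct $v,w\in V$. Put $T'(G)=T^<(G^\flat)$ for a sorted order $<$; this obeys $\P$. If $v,w$ have the same profile, exchanging them preserves $G^\flat|_{\{v,w\}\uplus S}$. Reversing their order therefore only exchanges the output colours of $(v,w)$ and $(w,v)$, and these are equal since $\P$ is undirected. So $T'$ is independent of the sorted order, and is a rule. For stable $G$ the graph $G|_{[2]}$ obeys $\P$, so $G^\flat=G$ and $T'(G)=G|_{[2]}$.
\end{proof}

\subsection{Reduction to a fixed vertex set}

Call a map $U$ from patterns on $[n]$ to $K^{([n])}$ \emph{local} if, whenever $|A|=j\le k$, we have $U(t)|_A=U_A(t|_A)$ for some map $U_A$ from patterns on $[j]$ to $K^{([j])}$. For a pattern $t$ on $[k]$, let $\langle t\rangle\in K^{([k])}$ be the restriction of $t_{[k]}$ to $[k]$.

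\begin{proposition}[Repair on a fixed vertex set]\label{fixed}
Let $X$ be exchangeable and almost surely obey $\P$, and let $\eps>0$. There are scales such that, for every $n\ge k$, some local map $U$ from patterns on $[n]$ to $\P^{([n])}$ satisfies
\begin{equation}\label{all-e}
\Prob\bigl(U_e(\tau)=\langle\tau\rangle\text{ for all $k$-sets }e\subset[n]\bigr)\ge1-\eps.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{ordered} assuming Proposition \ref{fixed}]
Suppose the theorem fails for $\eps$. For each $i$, let $G_i$ be a continuous counterexample for $S=S_i$, $N=i$ and $\delta=1/i$. Pass to a subsequence with a limit $X$, which almost surely obeys $\P$. Apply the proposition with $\eps/2$.

Fix $r\ge k$. The number of possible maps $U_A$ does not depend on $n$. So for large $n$, Ramsey's theorem gives an $r$-set $W\subset[n]$ and maps $U_0,\dots,U_k$ with $U_A=U_{|A|}$ for all $A\subset W$ of size at most $k$. Define an ordered rule $T_r$ with training set $S_{m_0}$ as follows: if the input has pattern $t$, colour the tuples which enumerate a $j$-set $A$ as $U_j(t|_A)$ does.

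If $|V|\le r$, embed $V$ increasingly in $W$ and extend $t$ arbitrarily to $[n]$. The output of $T_r$ is then a restriction of $U(t)$, so it obeys $\P$. Taking $V=[k]$ and using \eqref{all-e}, we see that $T_r$ has error at most $\eps/2$ on $X$.

There are finitely many rules with training set $S_{m_0}$, so some $T$ equals $T_r$ for infinitely many $r$. It entails $\P$. For large $i$ we have $S_{m_0}\subset S_i$, and the error of $T$ on $G_i$ is less than $\eps$. This contradicts the choice of $G_i$.
\end{proof}

\subsection{Proof of Proposition \ref{fixed}}

We first realise all the measures $\Q_t$ of Section \ref{key-sec} at once.

\begin{lemma}[Local coupling]\label{couple}
For any scales and any $n\ge k$ there is a random local map $U$ such that, for each pattern $t$ on $[n]$, the law of $U(t)$ is that of $X|_{[n]}$ under $\Q_t$.
\end{lemma}

\begin{proof}
Let $Z_A=X|_{A\cup S_\infty}$, and let $\kappa_A$ be a regular conditional distribution of $Z_A$ given $(Z_B)_{B\subsetneq A}$. List the sets $A\subset[n]$ with $|A|\le k$ by increasing size. By Lemma \ref{indep}, the $\Prob$-law of $(Z_A)_A$ is obtained by drawing from the $\kappa_A$ in turn. Hence its $\Q_t$-law is obtained by drawing from the probability kernels $w_A\kappa_A$ in turn. The kernel $w_A\kappa_A$ depends on $t$ only through $t_A$.

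Now, for each $A$ in turn and each pattern $u$ on $A$, draw $Z_{A,u}$ with fresh randomness from the kernel associated with $u_A$, evaluated at $(Z_{B,u|_B})_{B\subsetneq A}$. Let $U(t)$ colour the tuples enumerating $A$ as $Z_{A,t|_A}$ does. This map is local, and for each $t$ the family $(Z_{A,t|_A})_A$ has the $\Q_t$-law of $(Z_A)_A$.
\end{proof}

Next consider a second system of scales $m'_j\ge m_j$. We call it \emph{fine} and mark its objects by primes. A fine pattern $u$ determines a coarse pattern $\bar u$ by forgetting training vertices. Call a fine pattern $u$ on $[k]$ \emph{coherent} if $\bar u_A=\bar u_B$ implies $u_A=u_B$ whenever $|A|=|B|$.

A \emph{refinement} $\zeta$ assigns a fine type $\zeta(t)\in C'_j$ to each coarse pattern $t$ on $[j]$, for each $j\le k$. It turns any coarse pattern $t$ into the fine pattern $t^\zeta=(\zeta(t|_A))_A$, and this operation commutes with restriction.

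\begin{lemma}[Choice of refinement]\label{refine}
Let $\Delta,\Delta'\le\eta\le1/8$, and let $Y$ be a set of coherent patterns with $\pi'(Y)\ge1-2\eta$. Then there is a refinement $\zeta$ such that
\[
\Gamma=\{t:t^\zeta\in Y,\ \overline{t^\zeta}=t\}
\quad\text{satisfies}\quad
\pi(\Gamma)\ge\bigl(\exp(-\eta)-\sqrt{2\eta}\bigr)^2.
\]
\end{lemma}

\begin{proof}
Choose $\zeta$ at random, for $j=0,\dots,k$ in turn. Given the earlier levels, draw the values $\zeta(t)$ for the patterns $t$ on $[j]$ independently, from the laws
\[
\Prob\bigl(\tau'_{[j]}=\cdot\ \big|\ \tau_{[j]}=t_{[j]},\ \tau'_B=\zeta(t|_B)\text{ for all }B\subsetneq[j]\bigr).
\]
If the condition has probability zero, choose arbitrarily.

We may assume that $Y$ lies in the support of $\pi'$. For $u$ in this support, put
\[
q_A(u)=\Prob\bigl(\tau'_A=u_A\mid\tau_A=\bar u_A,\ \tau'_{<A}=u_{<A}\bigr),\qquad
\rho(u)=\pi(\bar u)\prod_{A\subset[k]}q_A(u).
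\]
Fixing $\bar u$ and summing over the $u_A$ by decreasing $|A|$ shows that $\rho$ has total mass at most $1$.

Let $u\in Y$ and $t=\bar u$. The event $t^\zeta=u$ requires $\zeta(t|_A)=u_A$ for each $A$. By coherence, sets $A$ with the same pattern $t|_A$ impose the same requirement. So, by exchangeability, the probability of this event is the product of the $q_A(u)$ with one $A$ taken for each distinct pattern. The omitted factors are at most $1$, so
\begin{equation}\label{tied}
\Prob_\zeta(t^\zeta=u)\ge\prod_{A\subset[k]}q_A(u).
\end{equation}
Summing over $u\in Y$ with weights $\pi(\bar u)$ gives $\E_\zeta\,\pi(\Gamma)\ge\rho(Y)$.

It remains to bound $\rho(Y)$. Since $\tau_A$ is a function of $\tau'_A$, we have $-\E\log q_A(\tau')=\Ent(\tau'_A\mid\tau'_{<A})-\Ent(\tau_A\mid\tau'_{<A})$. Therefore
\[
\E\log\frac{\pi'(\tau')}{\rho(\tau')}
=\Bigl(\Ent(\tau)-\sum_A\Ent(\tau_A\mid\tau'_{<A})\Bigr)
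+\Bigl(\sum_A\Ent(\tau'_A\mid\tau'_{<A})-\Ent(\tau')\Bigr).
\]
The first bracket is at most $\Delta$, as in \eqref{jensen}, because $\tau'_{<A}$ is $\F_{<A}$-measurable. The second is at most $\Delta'$, because the chain rule and Lemma \ref{indep} give
\[
\Ent(\tau')\ge\sum_A\Ent(\tau'_A\mid\Out_A)=\sum_A\Ent(\tau'_A\mid\F_{<A}).
\]
By Jensen's inequality, followed by Cauchy--Schwarz on $Y$ and on its complement,
\[
\exp(-\eta)\le\E\sqrt{\rho(\tau')/\pi'(\tau')}=\sum_u\sqrt{\rho(u)\pi'(u)}\le\sqrt{\rho(Y)}+\sqrt{2\eta}.
\]
So some $\zeta$ has the required property.
\end{proof}

We can now prove the proposition. Take $0<\eta\le1/8$ so small that
\[
(1-\eta)\bigl(\exp(-\eta)-\sqrt{2\eta}\bigr)^2\ge1-\eps.
\]
Consider the event that some $A,B\subset[k]$ of equal size have $X|_{A\cup S_m}=X|_{B\cup S_m}$ but $X|_{A\cup S_\infty}\ne X|_{B\cup S_\infty}$. These events decrease to the empty set as $m\to\infty$. Choose $m_k$ so that the event for $m=m_k$ has probability at most $\eta$, and complete the coarse scales by Lemma \ref{scales} so that $\Delta\le\eta$. Then for any fine scales, $\tau'$ is coherent with probability at least $1-\eta$.

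Given $n$, put $\theta=\eta/\binom nk$, and choose fine scales with $m'_k\ge m_0$ and $\Delta'\le\eta\theta$. By \eqref{jensen} we have $\E(1-s'(\tau'))\le\eta\theta$. By Markov's inequality, the set $Y$ of coherent $u$ with $s'(u)\ge1-\theta$ has $\pi'(Y)\ge1-2\eta$. Take $\zeta$ and $\Gamma$ from Lemma \ref{refine}. Take $U'$ from Lemma \ref{couple} for the fine scales, and set
\[
U(t)=U'(t^\zeta).
\]
This random map is local. By absolute continuity, almost surely all of its finitely many values obey $\P$.

For $t\in\Gamma$ and each $k$-set $e$, \eqref{success} shows that $U_e(t)=U'_e(t^\zeta)$ equals $\langle t^\zeta\rangle=\langle t\rangle$ with probability at least $1-\theta$. So this holds for all $e$ at once with probability at least $1-\eta$. The left side of \eqref{all-e} therefore has mean at least $(1-\eta)\pi(\Gamma)\ge1-\eps$, and some outcome of $U$ is as required. This proves Proposition \ref{fixed}, and with it Theorems \ref{ordered} and \ref{local}. \qed

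\appendix

\section{Some standard facts}\label{app}

Beyond Jensen's inequality and the basic properties of conditional expectation, the proof of Theorem \ref{main} uses only (i)--(iii) below. See \cite{Kal1} for the measure theory.

\begin{itemize}
\item[(i)] (Kolmogorov) Consistent laws on the finite subproducts of a countable product of finite sets extend to a unique law on the product.
\item[(ii)] (Entropy) Let $\xi$ take finitely many values, and put $p(c)=\Prob(\xi=c\mid\F)$. Then $\Ent(\xi\mid\F)=-\E\log p(\xi)=-\E\sum_cp(c)\log p(c)$ is finite, and does not increase when $\F$ is enlarged. The chain rule states that $\Ent(\xi,\xi'\mid\F)=\Ent(\xi\mid\F)+\Ent(\xi'\mid\xi,\F)$.
\item[(iii)] (Martingale convergence) If $\F_1\subset\F_2\subset\cdots$ generate $\F$, then $\Prob(E\mid\F_m)\to\Prob(E\mid\F)$ almost surely. By bounded convergence, $\Ent(\xi\mid\F_m)\to\Ent(\xi\mid\F)$.
\item[(iv)] (Disintegration) A random element of a compact metric space has a regular conditional distribution given any other random element.
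\item[(v)] (Ramsey) Given $k,r,c$, if $n$ is large and the subsets of $[n]$ of size at most $k$ are coloured with $c$ colours, then there is an $r$-set inside which the colour of such a subset depends only on its size.
\item[(vi)] (Hoeffding) A sum of $M$ independent $[0,1]$-valued variables differs from its mean by at least $\lambda$ with probability at most $2\exp(-2\lambda^2/M)$.
\end{itemize}

\end{document}
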